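\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\FPA}{\mathsf{FPA}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\MON}{\mathsf{OPT}^{\downarrow}}
\newcommand{\PoA}{\mathsf{PoA}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{First Price Auction is $0.476$ Efficient under the Winner's Curse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove tight $\PoA$ bounds for First Price Auctions with interdependent values. For independent signals and arbitrary single-crossing valuations, the tight bound is $\approx 0.4763$. The benchmark is the best allocation rule under which no bidder benefits from a rival's higher signal; with two bidders, this is the first best. When each value is a private part plus a common part, the tight bound against the first best is $\approx 0.5341$ for independent signals and $\approx 0.4569$ for arbitrary information.
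\end{abstract}

\section{Introduction}

In 1971, three petroleum engineers \cite{CCC71} explained why the winners of sealed-bid oil lease auctions were so often disappointed. A lease is worth roughly the same to every firm, so winning it means that the other firms saw something discouraging. This \emph{winner's curse} led Wilson \cite{W77}, Milgrom and Weber \cite{MW82} and Maskin \cite{M92} to the model of \emph{interdependent values}, in which a bidder's value depends on everyone's information. It is the standard model for many markets that use the first-price auction, such as mineral rights, construction and takeovers.

The efficiency of this auction is well understood when values are private. Syrgkanis and Tardos \cite{ST13} showed that every equilibrium attains a $1-1/e$ fraction of the optimal welfare, which is tight for correlated values \cite{S14}. For independent values, Hoy, Taggart and Wang \cite{HTW18} raised the bound to $0.743$, and Jin and Lu \cite{JL23} found the tight bound $1-1/e^2$. None of these bounds survives the winner's curse.

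\begin{example}\label{ex:intro}
Bob and Carol observe independent signals $s_1,s_2\sim U[0,1]$. Let $h(s)=2+2\ln(2s)$ for $s>\frac12$, and $h(s)=0$ otherwise. The item is worth $C=h(\min(s_1,s_2))$ to each of them. It is worth $1+C$ to Alice, who observes nothing and wins ties.

Suppose that Alice bids $0$ and the other two bid $\max(2\ln(2s_i),0)$. Bob and Carol earn zero and cannot do better. Every bid in $[0,\ln4]$ earns Alice exactly $\frac14$, and higher bids earn less. So this is an equilibrium. Alice always has the highest value, yet she wins only a quarter of the time. The welfare is a fraction $\frac{\ln4-1/2}{\ln4+1/4}\approx0.54$ of the optimum.
\end{example}

We now fix the model. Each of $n\ge2$ bidders observes a signal $s_i$. Unless stated otherwise, the signals are independent and uniform on $(0,1)$; this covers all atomless distributions after passing to quantiles. Bidder $i$'s value $v_i(\mathbf s)\ge0$ is integrable, nondecreasing in every signal, and strictly increasing in $s_i$. Bids are nonnegative, the highest bidder wins and pays her bid, and ties are broken uniformly.

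\begin{definition}[Valuations]
The valuations are \emph{single-crossing} if for all $i,j,\mathbf s$ and $s_j'\ge s_j$,
\[
v_i(s_j',\mathbf s_{-j})-v_i(\mathbf s)\ \le\ v_j(s_j',\mathbf s_{-j})-v_j(\mathbf s).
\]
They are \emph{private-plus-common} if $v_i(\mathbf s)=z_i(s_i)+C(\mathbf s)$, where each $z_i\ge0$ is strictly increasing and $C\ge0$ is nondecreasing.
\end{definition}

Single crossing is the usual condition for efficiency to be compatible with incentives \cite{M92,DM00}. Private-plus-common valuations satisfy it. They include private values ($C\equiv0$) and the almost-common-value wallet games of \cite{K98}.

\begin{definition}[Equilibria and benchmarks]
A profile of possibly mixed strategies is a \emph{Bayesian Nash equilibrium} if, almost surely, each bid maximizes the bidder's expected utility given her signal. Let $\FPA$ be the expected value of the winner, and let $\OPT=\E[\max_iv_i]$.

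An allocation rule $\mathbf a(\mathbf s)\ge0$ with $\sum_ia_i\le1$ is \emph{rival-monotone} if each $a_i$ is nonincreasing in $\mathbf s_{-i}$. Let $\MON$ be the supremum of $\E[\sum_ia_iv_i]$ over such rules.
\end{definition}

Every monotone equilibrium of every sealed-bid auction in which the highest bid wins is rival-monotone, whatever the payments, reserve prices and bid handicaps. We have $\MON=\OPT$ for private-plus-common valuations, and for any two bidders with single-crossing valuations. With more bidders, $\OPT$ can exceed $\MON$ by any factor (Example~\ref{ex:third}). The efficient choice between two bidders may then depend on a third bidder's signal, and no such auction can use that information. So the general theorem has to be stated against $\MON$.

\begin{theorem}[Single-crossing valuations]\label{thm:sc}
For independent signals and single-crossing valuations, the infimum of $\FPA/\MON$ over all instances and equilibria is $c_1\approx0.4763$, the root in $(0,\frac12)$ of $1-2c=e^{2c-4}$. The infimum is the same over the instances with $\MON=\OPT$.
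\end{theorem}

\begin{theorem}[Private-plus-common valuations]\label{thm:pc}
For independent signals and private-plus-common valuations, the infimum of $\FPA/\OPT$ is $c_2=\frac{\Lambda}{1+\Lambda}\approx0.5341$, where $\Lambda>0$ solves $e^\Lambda=\Lambda+2$.
\end{theorem}

\begin{theorem}[Arbitrary information]\label{thm:cor}
Let $v_i=z_i+C$ with integrable $z_i,C\ge0$, where bidder $i$ knows $z_i$, and let the joint distribution of the values and signals be otherwise arbitrary. The infimum of $\FPA/\OPT$ is $c_3=\frac{\lambda}{1+\lambda}\approx0.4569$, where $\lambda\in(0,1)$ solves $-\ln(1-\lambda)=1+\lambda$.
\end{theorem}

These theorems make no symmetry, regularity or no-overbidding assumption. The table lists the tight bounds. Its last row is measured against $\MON$.
\begin{center}
\begin{tabular}{l|c|c}
valuations & independent signals & correlated signals\\\hline
private & $0.8647$ \cite{JL23} & $0.6321$ \cite{ST13,S14}\\
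private-plus-common & $0.5341$ (Theorem~\ref{thm:pc}) & $0.4569$ (Theorem~\ref{thm:cor})\\
single-crossing & $0.4763$ (Theorem~\ref{thm:sc}) & $0$ (Example~\ref{ex:corr})
\end{tabular}
\end{center}
For private values, independence improves a constant. For general interdependent values, it is the reason that a guarantee exists at all. We leave open the exact constants for two bidders, and for private-plus-common values with affiliated signals.

\subsection{Technical overview}

\subsubsection*{Ranks (Section~\ref{sec:structure})}
With independent signals, every equilibrium is monotone. The event that the price is below its $q$-quantile is therefore a box in signal space, of volume $q$. As $q$ increases, a uniform point of the box evolves by Poisson jumps. Each jump lifts one bidder's signal to the boundary and makes her the winner.

\subsubsection*{Bounding the curse (Section~\ref{sec:sc})}
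A strong bidder may decline to bid high because her value is large only when her rivals have good news. By single crossing, a jump raises her value by at most the value of the bidder who jumps, and that is a value the auction collects. So the welfare of the auction pays for all good news above quantile $q$. What remains can be secured by bidding the $q$-quantile of the price. Averaging over $q$ gives $c_1$.

\subsubsection*{Layers (Section~\ref{sec:pc})}
For private-plus-common values, we show that prices must rise at least as fast as welfare is lost. We combine this with a bound on the winners' rents and slice the private values into layers. Each layer leaves an inequality in three real variables.

\subsubsection*{The worst-case instances (Section~\ref{sec:upper})}
One strong bidder faces weak bidders whose value upon winning is set by the \emph{second} highest signal. Although their signals are independent, these bidders earn almost no information rent, and so they bid almost their full values.

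\subsubsection*{Comparison with previous techniques}
The closest work on interdependent values is by Eden, Feldman, Talgam-Cohen and Zviran \cite{EFTZ21}. They observe that smoothness arguments break down in this model and that the $\PoA$ can grow polynomially with $n$. For Vickrey-type auctions, they prove guarantees under no-overbidding and a bound on how differently a signal affects different bidders. Adverse selection has also entered $\PoA$ analysis through markets for lemons \cite{DR26}. For the first-price auction, efficiency with private and common components has been studied in symmetric models \cite{GO03}, and worst-case revenue over information structures in \cite{BBM17}. We know of no earlier constant efficiency guarantee for general single-crossing valuations. For private-plus-common values, the bound of \cite{ST13} together with $\FPA\ge\E[C]$ gives $\frac{e-1}{2e-1}\approx0.387$.

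We take from \cite{JL23} the idea of describing an equilibrium through its bid distributions. Instances with one strong and many weak bidders go back to \cite{HHT14}. The monotonicity and no-tie lemmas are versions of standard arguments; see \cite{RZ04,M07}, the first of which also treats existence. Lemma~\ref{lem:rent} and Theorem~\ref{thm:cor} build on the deviation of \cite{ST13}, and Example~\ref{ex:info} builds on the instance in \cite{S14}. The constant $c_3$ also arises for first-price auctions with autobidders \cite{DMMZZ24}.

\section{Structural Results}\label{sec:structure}

Fix an instance with independent signals and an equilibrium. Let $b_i$ be the bid of bidder $i$, let $B_i$ be its CDF, and let $\cB=\prod_iB_i$ be the CDF of the price. Let $u_i(s)$ be the optimal expected utility of bidder $i$ with signal $s$. Since she can bid zero, $u_i\ge0$.

We use Harris's inequality \cite{H60}: under a product measure, two nondecreasing functions, one bounded and the other integrable, are nonnegatively correlated.

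\subsection{Bayesian Nash equilibria}

\begin{lemma}[Bidding monotonicity]\label{lem:mono}
If $\cB(y)>0$, then up to null sets, each of the events $\{b_i<y\}$ and $\{b_i\le y\}$ has the form $\{s_i\le\mathrm{const}\}$.
\end{lemma}
\begin{proof}
Let $\chi(b)$ be the probability that $i$ wins with bid $b$, given the other bids. It is nondecreasing in $b$. Suppose that $b\ge y$ is optimal for signal $s$ and that $b'<b$ is optimal for some $s'>s$. Adding the two optimality conditions gives
\[
\E\big[(v_i(s',\mathbf s_{-i})-v_i(s,\mathbf s_{-i}))(\chi(b)-\chi(b'))\big]\le0.
\]
Hence $\chi(b)=\chi(b')$ almost surely. As $\cB(y)>0$, the bid $b$ wins with positive probability, so signal $s$ strictly prefers the cheaper bid $b'$. This is a contradiction. Thus, once a signal has an optimal bid $b\ge y$, all higher signals bid at least $b$.
\end{proof}

\begin{lemma}[No ties]\label{lem:ties}
If $\cB(y)>0$, then at most one bidder has a probability mass at $y$. Consequently, the highest bid is almost surely unique.
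\end{lemma}
\begin{proof}
Suppose that $i$ and another bidder both have masses at $y$. Implement tie-breaking by independent uniform priorities in $[0,1]$. Let $E_w$ be the event that each rival of $i$ bids below $y$, or bids $y$ and has priority at most $w$. Then $\Pr[E_w]$ is strictly increasing in $w$. Given $E_w$, the rivals' signals are independent, and by Lemma~\ref{lem:mono} each is stochastically increasing in $w$. So $m(s,w)=\E[v_i(s,\mathbf s_{-i})-y\mid E_w]$ is nondecreasing in $w$.

Bidding $y$ earns $\int_0^1\Pr[E_w]\,m(s,w)\dd w$. Bidding just above $y$ earns $\Pr[E_1]\,m(s,1)$ in the limit. If $m(s,1)>0$, the second payoff is larger. If $m(s,1)<0$, the first is negative. So $m(s,1)=0$ for almost every signal that bids $y$. These signals fill an interval, whereas $m(s,1)$ is strictly increasing in $s$, a contradiction.
\end{proof}

\subsection{Ranks and the growth process}

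\begin{definition}[Ranks]
For $q\in(0,1)$, let $b(q)=\min\{y:\cB(y)\ge q\}$. Define the \emph{thresholds} $\tau_i(q)=B_i(b(q))$, with one exception: if a bidder $k$ has a mass at $b(q)$, let $\tau_k(q)=q/\prod_{i\ne k}\tau_i(q)$. Put $\tau_i(1)=1$.

The \emph{rank} of bidder $i$ is $Q_i=\inf\{q:s_i\le\tau_i(q)\}$, and $Q=\max_iQ_i$. The \emph{box} at $q$ is $\prod_i(0,\tau_i(q)]$, that is, the event $\{Q\le q\}$.
\end{definition}

By Lemma~\ref{lem:ties}, the thresholds are well defined. They satisfy $B_i(b(q)^-)\le\tau_i(q)\le B_i(b(q))$ and $\prod_i\tau_i(q)=q$, and they are nondecreasing. Hence $\ln\tau_i$ is $1$-Lipschitz in $\ln q$. We write
\[
\sigma_i(q)=\frac{\mathrm d\ln\tau_i}{\mathrm d\ln q},\qquad x_i(q)=\prod_{k\ne i}\tau_k(q)=\frac q{\tau_i(q)}.
\]
Almost everywhere, $\sigma_i\ge0$ and $\sum_i\sigma_i=1$.

\begin{lemma}[Ranks]\label{lem:rank}
Almost surely, the bidder of highest rank wins and pays $b(Q)$. The event ``$Q\in\mathrm dq$ and $j$ wins'' has probability $\sigma_j(q)\dd q$. Given this event, $s_j=\tau_j(q)$, and the other signals are independent and uniform on $(0,\tau_k(q)]$.
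\end{lemma}
\begin{proof}
The ranks are independent, with $\Pr[Q_i\le q]=\tau_i(q)$ and $\tau_j'x_j=\sigma_j$. This gives the distributional claims for the bidder of highest rank.

Let $\cB(y)>0$. Then $\tau_i(\cB(y))\le B_i(y)$ for all $i$. Both sides have product $\cB(y)$, so equality holds. By Lemma~\ref{lem:mono}, $\{b_i\le y\}=\{Q_i\le\cB(y)\}$ up to a null set. So the price is $b(Q)$, and the bidder of highest rank bids it whenever it exceeds the lowest possible price. If the lowest price has positive probability, then on the corresponding ranks only the threshold of the bidder with a mass there moves, and the same conclusion holds. Lemma~\ref{lem:ties} finishes the proof.
\end{proof}

Let $\bar v_i(s,q)$ be the expectation of $v_i(s,\mathbf s_{-i})$ given that $s_k\le\tau_k(q)$ for all $k\ne i$. Define the winner's \emph{rent} by
\[
\rho_j(q)=\bar v_j(\tau_j(q),q)-b(q),\qquad \rho(q)=\sum_j\sigma_j(q)\rho_j(q).
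\]
By Lemma~\ref{lem:rank}, $\rho_j(q)=u_j(\tau_j(q))/x_j(q)\ge0$ almost everywhere with respect to $\sigma_j(q)\dd q$, and
\begin{equation}\label{eq:welfare}
\FPA=\int_0^1\big(b(p)+\rho(p)\big)\dd p,\qquad \sum_i\E\big[u_i(s_i)\one(s_i\le\tau_i(q))\big]=\int_0^q\rho(p)\dd p.
\end{equation}

\begin{lemma}[Deviations]\label{lem:dev}
For all $i$, $s$ and $q\in(0,1)$, we have $u_i(s)\ge x_i(q)\big(\bar v_i(s,q)-b(q)\big)$.
\end{lemma}
\begin{proof}
We may assume that the right side is positive. Let $q'=\cB(b(q))\ge q$. Bidding just above $b(q)$ earns $x_i(q')(\bar v_i(s,q')-b(q))$ in the limit. Both $x_i$ and $\bar v_i(s,\cdot)$ are nondecreasing.
\end{proof}

\begin{lemma}[Growth process]\label{lem:grow}
Draw $\mathbf S(q)$ uniformly from the box at $q$. Independently for each bidder $j$, run a Poisson process on $(q,1)$ with intensity $\sigma_j(p)\dd p/p$, and at each of its points $p$, let $S_j$ jump to $\tau_j(p)$. Then $\mathbf S(p)$ is uniform on the box at $p$, for all $p\in[q,1]$. Moreover, if $J$ is the sum, over all jumps, of the jumping bidder's value just after her jump, then
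\[
\E[J]=\int_q^1\big(b(p)+\rho(p)\big)\frac{\dd p}p.
\]
\end{lemma}
\begin{proof}
The coordinates are independent. Bidder $j$ has no jump in $(p',p]$ with probability $\tau_j(p')/\tau_j(p)$, which gives the first claim. Just after a jump of $j$ at $p$, the profile has the conditional law in Lemma~\ref{lem:rank}. So her expected value is $b(p)+\rho_j(p)$.
\end{proof}

\section{Lower Bound Analysis}

\subsection{Single-crossing valuations}\label{sec:sc}

\begin{lemma}[The benchmark]\label{lem:bench}
If the valuations are single-crossing, then for every $q\in(0,1)$,
\[
\MON\ \le\ b(q)+\frac1q\int_0^q\rho(p)\dd p+\int_q^1\big(b(p)+\rho(p)\big)\frac{\dd p}p.
\]
\end{lemma}
\begin{proof}
Run the growth process from $q$, and let $\mathbf a$ be rival-monotone. A jump of bidder $j$ raises each $v_i$ by at most the rise in $v_j$, which is at most the new value of $v_j$. Hence $v_i(\mathbf S(1))\le v_i(\mathbf S(q))+J$ for all $i$. As $\mathbf S(1)$ is distributed like $\mathbf s$, the welfare of $\mathbf a$ is at most
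\[
\E[J]+\sum_i\E\big[a_i(\mathbf S(1))\,v_i(\mathbf S(q))\big].
\]

Condition on all the Poisson processes and on $S_i(q)$. As functions of the independent variables $\mathbf S_{-i}(q)$, the factor $a_i(\mathbf S(1))$ is nonincreasing and the factor $v_i(\mathbf S(q))$ is nondecreasing. By Harris's inequality, replacing the latter by $\bar v_i(S_i(q),q)$ can only increase the expectation. Lemma~\ref{lem:dev} and $\sum_ia_i\le1$ then bound the sum over $i$ by
\[
b(q)+\sum_i\frac{\E[u_i(S_i(q))]}{x_i(q)}=b(q)+\sum_i\frac{\E[u_i(s_i)\one(s_i\le\tau_i(q))]}{q}.
\]
Now apply \eqref{eq:welfare} and Lemma~\ref{lem:grow}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sc}]
Let $\alpha=e^{c_1-2}$, so that $1-\alpha^2=2c_1$. The function $H(q)=(q-\alpha^2/q)/(2c_1)$ is a CDF on $[\alpha,1]$, and
\[
H'(q)+\frac{H(q)}q=\frac1{c_1},\qquad \int_\alpha^1\frac{H'(q)}q\dd q=\frac{\ln(1/\alpha)+c_1}{2c_1}=\frac1{c_1}.
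\]
Average Lemma~\ref{lem:bench} over $q\sim H$ and collect coefficients.
\begin{itemize}
\item The coefficient of $b(p)$ is $0$ for $p<\alpha$. For $p>\alpha$, it is $H'(p)+H(p)/p=1/c_1$.
\item The coefficient of $\rho(p)$ is $1/c_1$ for $p\le\alpha$. For $p>\alpha$, it is $\int_p^1\frac{H'(q)}q\dd q+\frac{H(p)}p$. This starts at $1/c_1$ and has derivative $-H(p)/p^2\le0$.
\end{itemize}
Since $b,\rho\ge0$, we conclude from \eqref{eq:welfare} that $\MON\le\FPA/c_1$.
\end{proof}

\subsection{Private-plus-common valuations}\label{sec:pc}

In this subsection, let $\theta=\frac1{1+\Lambda}=1-c_2$ and $\alpha=e^{-\Lambda}=\frac1{2+\Lambda}$. Then
\[
\theta\Lambda=1-\theta,\qquad \theta(1-\alpha)=\alpha,\qquad 1.146<\Lambda<1.147,\qquad \alpha>0.317.
\]
Let $Z=\max_iz_i(s_i)$, and let $M(q)$ be the essential supremum of $Z$ on the box at $q$. Let $z_j^*(q)=z_j(\tau_j(q))$ be the private value of a bidder $j$ who wins at rank $q$. It is at most $M(q)$ almost surely. Define
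\[
\ell(q)=\E[Z-z_{\rm winner}\mid Q=q],\qquad \delta(q)=\sum_j\sigma_j(q)\big(M(q)-z_j^*(q)\big).
\]
Then $\ell\le\delta$. Because the common part cancels, $\OPT-\FPA=\int_0^1\ell(q)\dd q$.

We write $\mathrm db$ for the measure on $(0,1)$ that gives $[p,q)$ the mass $b(q)-b(p)$. Let $\kappa(q)=\min\{1,\theta(1-q)/q\}$, which equals $1$ exactly when $q\le\alpha$.

\begin{lemma}[Prices and losses]\label{lem:up}
$\int\kappa(q)\,q\dd b(q)\ge\int_0^1\kappa(q)\,\delta(q)\dd q$.
\end{lemma}
\begin{proof}
Fix a signal $s$ of bidder $i$, with rank $Q_i$, and let $q>Q_i$. Her equilibrium utility is $\E[(v_i-b(Q))\one(Q=Q_i)\mid s_i=s]$. Subtracting this in Lemma~\ref{lem:dev} gives, for almost every $s$,
\begin{equation}\label{eq:up}
\E\big[(v_i-b(Q))\one(Q_i<Q\le q)\mid s_i=s\big]\le\E\big[(b(q)-b(Q))\one(Q\le q)\mid s_i=s\big]=\int_{[Q_i,q)}x_i\dd b.
\end{equation}

Fix an integer $m\ge1$. Let $F_k^p$ be the CDF of $z_k(s_k)$ on the box at $p$, and put
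\[
\Omega_i(s,p)=m\,F_i^p(z_i(s))^{m-1}\prod_{k\ne i}F_k^p(z_i(s))^m.
\]
This weight is bounded, nondecreasing in $s$, and continuous and nonincreasing in $p$. Write $\E_p$ for expectation over the box at $p$. Let $Z_m$ be the largest private value in $m$ independent samples from that box. The $F_k^p$ are atomless, so
\[
\sum_i\E_p[\Omega_i(s_i,p)]=1,\qquad \sum_i\E_p[\Omega_i(s_i,p)\,z_i(s_i)]=\E_p[Z_m].
\]

The function $p\mapsto\kappa(p)\Omega_i(s,p)$ is a nonnegative mixture of the indicators $\one(p<q)$. Mix \eqref{eq:up} accordingly, integrate over $s$, and sum over $i$. Since $\tau_i(p)x_i(p)=p$, Lemma~\ref{lem:rank} gives
\[
\int_0^1\kappa(p)\sum_j\sigma_j(p)\sum_{i\ne j}\E\big[\Omega_i(s_i,p)\,(z_i+C-b(p))\mid Q=p,\ j\text{ wins}\big]\dd p\ \le\ \int\kappa(p)\,p\dd b(p).
\]

Under this conditioning, $\Omega_i$ and $C$ are nonnegatively correlated by Harris's inequality. Also, $C-b(p)$ has conditional mean $\rho_j(p)-z_j^*(p)\ge-z_j^*(p)$. So the $(i,j)$ expectation is at least $\E_p[\Omega_i\cdot(z_i-z_j^*(p))]$. The last expression is nonpositive for $i=j$, so we may add that term too. The inner sum is therefore at least $\E_p[Z_m]-z_j^*(p)$. Finally, $\E_p[Z_m]\uparrow M(p)$ as $m\to\infty$, and monotone convergence proves the lemma.
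\end{proof}

For a level $z\ge0$, define
\[
N(z)=\int_\alpha^1\sum_j\sigma_j(q)\one(z_j^*(q)>z)\frac{\dd q}q.
\]

\begin{lemma}[Prices and rents]\label{lem:rent}
$\int_0^\alpha b(q)\dd q+\theta\int_\alpha^1\rho(q)\dd q\ge\alpha\int_0^\infty\big(1-e^{-\theta N(z)}\big)\dd z$.
\end{lemma}
\begin{proof}
Let $U(z)=\sup_{p\le\alpha}p\,(z-b(p))^+$. This function is convex, with $U(0)=0$ and $U'=\alpha\xi$ for a nondecreasing $\xi:[0,\infty)\to[0,1]$.

For $p\le\alpha\le q$, we have $x_j(p)/x_j(q)\ge p/q$. So Lemma~\ref{lem:dev} and $C\ge0$ give $\rho_j(q)\ge U(z_j^*(q))/q$. Therefore
\[
\int_\alpha^1\rho(q)\dd q\ge\alpha\int_0^\infty\xi(z)N(z)\dd z.
\]
For $p\le\alpha$, we also have $b(p)\ge\sup_z\,(z-U(z)/p)=\int_0^\infty(1-\alpha\xi(z)/p)^+\dd z$. Integrating over $p$,
\[
\int_0^\alpha b(p)\dd p\ge\alpha\int_0^\infty(1-\xi+\xi\ln\xi)\dd z.
\]
It remains to note that $1-\xi+\xi\ln\xi+\theta N\xi$ is minimized at $\xi=e^{-\theta N}$, where it equals $1-e^{-\theta N}$.
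\end{proof}

\begin{lemma}[One layer]\label{lem:layer}
Let $\pi_0\in[0,1]$ and $N,T\ge0$. Suppose that $N+T\le\Lambda$, with equality if $\pi_0>0$. Let $\pi_1=1-(1-\pi_0)e^{-N}$. Then
\[
\Phi:=\theta\alpha\pi_0+\alpha(1-e^{-\theta N})+\theta T-\big(\theta+(1-\theta)\pi_1\big)(1-e^{-T})\ \ge\ 0.
\]
\end{lemma}
\begin{proof}
As $\Phi$ is affine in $\pi_0$, two cases suffice.

\medskip\noindent\textbf{Case I: $\pi_0=1$ and $T=\Lambda-N$.}
Using $\theta\Lambda=1-\theta$ and $\theta=\alpha(1+\theta)$, we get
\[
\Phi=\alpha\big[(e^N-1-N)-(e^{-\theta N}-1+\theta N)\big]\ge\alpha\big(N^2/2-\theta^2N^2/2\big)\ge0.
\]

\noindent\textbf{Case II: $\pi_0=0$.}
Let $d=1-e^{-T}$. Then $T-d\ge d^2/2$ and $1-e^{-\theta N}\ge\theta\pi_1$. Hence
\[
\Phi/\theta\ \ge\ d^2/2-\pi_1(\Lambda d-\alpha).
\]
We may assume $\Lambda d>\alpha$, and thus $d>0.276$. The constraint $N+T\le\Lambda$ reads $\pi_1\le1-\alpha/(1-d)$.

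If $d\le0.39$, then $\pi_1<0.57$, so $\Phi/\theta\ge d^2/2-0.57\,(1.147d-0.317)$. This quadratic is decreasing on $[0,0.39]$ and positive at $0.39$.

If $d>0.39$, then $\pi_1<0.481$, so $\Lambda^2\pi_1/2<0.317<\alpha$. Completing the square in $d$ gives $\Phi/\theta\ge\pi_1(\alpha-\Lambda^2\pi_1/2)\ge0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pc}]
We must show that
\[
\Delta:=\FPA-c_2\,\OPT=\theta\,\FPA-(1-\theta)\int_0^1\ell\dd q\ \ge\ 0.
\]
Split \eqref{eq:welfare} at $\alpha$. Below $\alpha$, the winner's value is at least her private value, so
\[
\int_0^\alpha(b+\rho)\dd q\ge\alpha\,\E[Z\mid Q\le\alpha]-\int_0^\alpha\ell\dd q.
\]
Above $\alpha$, the identity $\theta(1-\alpha)=\alpha$ gives
\[
\theta\int_\alpha^1b\dd q=\alpha\,b(\alpha)+\int_{[\alpha,1)}\theta(1-q)\dd b=\int_0^\alpha b\dd q+\int\kappa(q)\,q\dd b.
\]
Apply Lemmas~\ref{lem:up} and~\ref{lem:rent}, and use $\kappa\delta=\delta\ge\ell$ on $(0,\alpha]$. We obtain
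\begin{equation}\label{eq:Delta}
\Delta\ge\theta\alpha\,\E[Z\mid Q\le\alpha]+\alpha\int_0^\infty(1-e^{-\theta N(z)})\dd z+\int_\alpha^1\big(\kappa\delta-(1-\theta)\ell\big)\dd q.
\end{equation}

Now slice by the level $z$. Let
\[
\pi_z(q)=\Pr[Z>z\mid Q\le q],\qquad \eta_z(q)=\one(M(q)>z)\sum_j\sigma_j(q)\one(z_j^*(q)\le z).
\]
By Lemma~\ref{lem:rank}, $\delta(q)=\int\eta_z(q)\dd z$ and $\ell(q)=\int\eta_z(q)\pi_z(q)\dd z$. Fix $z$, and put
\[
\pi_0=\pi_z(\alpha),\qquad N=N(z),\qquad T=\int_\alpha^1\eta_z\frac{\dd q}q,\qquad I=\int_\alpha^1\eta_z\dd q.
\]
These quantities have three properties.
\begin{itemize}
\item $N+T\le\ln(1/\alpha)=\Lambda$. Equality holds if $\pi_0>0$, since then $M(q)>z$ for all $q\ge\alpha$.
\item $\pi_z(q)\le\pi_z(1)=1-(1-\pi_0)e^{-N}=\pi_1$. Indeed, in the growth process from $\alpha$, the number of jumps to a private value above $z$ is Poisson with mean $N$, independently of the start.
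\item $I\le1-e^{-T}$. Indeed $0\le\eta_z\le1$, so for a given $T$, the largest $I$ arises from $\eta_z=\one(q\ge e^{-T})$.
\end{itemize}
Level $z$ thus contributes to the right side of \eqref{eq:Delta} at least
\[
\theta\alpha\pi_0+\alpha(1-e^{-\theta N})+\theta(T-I)-(1-\theta)\pi_1I\ \ge\ \Phi.
\]
Lemma~\ref{lem:layer} gives $\Delta\ge0$.
\end{proof}

\subsection{Arbitrary information}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cor}]
Let $p$ denote the price. Consider the deviation in which bidder $i$ replaces her equilibrium bid $b_i$ by $\max(b_i,y)$, for $y\le z_i$. Nothing changes if $y<p$. If $y>p$, she gains at least $z_i-y$ when she was losing, and she pays $y-p$ more when she was winning.

Average this deviation with the weight $\frac{\dd y}{z_i-y}$ on $[0,\lambda z_i]$, whose total mass is the same for all $z_i>0$. A loser gains at least $(\lambda z_i-p)^+$. A winner with $p<\lambda z_i$ pays an extra
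\[
\int_p^{\lambda z_i}\frac{y-p}{z_i-y}\dd y\le(z_i-p)\int_0^{\lambda z_i}\frac{y\dd y}{z_i(z_i-y)}=(z_i-p)\big(-\ln(1-\lambda)-\lambda\big)=z_i-p.
\]
The deviation is not profitable, so
\[
\E\Big[\sum_{i\text{ loses}}(\lambda z_i-p)^+\Big]\le\E\big[(z_{\rm winner}-p)^+\big].
\]
Given her signal and her bid, bidder $i$'s expected utility is nonnegative. It is also at least $z_i-b_i$ times her winning probability. So the right side is at most the bidders' total utility, which is $\FPA-\E[p]$. Therefore
\[
\lambda(\OPT-\FPA)=\lambda\,\E\big[\max_iz_i-z_{\rm winner}\big]\le\E\Big[p+\sum_{i\text{ loses}}(\lambda z_i-p)^+\Big]\le\FPA.\qedhere
\]
\end{proof}

\section{Upper Bound Analysis}\label{sec:upper}

\subsection{Independent signals}

One construction serves for both Theorem~\ref{thm:sc} and Theorem~\ref{thm:pc}.

\begin{example}[Worst-case instances]\label{ex:worst}
There are a strong bidder $0$ and weak bidders $1,\dots,n$, with $n\ge2$. Fix $L>0$ and $\eps\in(0,\frac12)$. Put $\alpha=e^{-L}$, $s^*=\alpha^{1/n}$, $\gamma=\eps s^*$ and $K=1+\eps$. For $s>s^*$, let $t=t(s)=\ln(s^n/\alpha)\in(0,L)$. Given a function $g$ specified below, define
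\[
\beta(s)=\gamma+g(t),\qquad h(s)=g(t)+\tfrac n{n-1}\,g'(t)-\eps(s-s^*)\qquad(s>s^*),
\]
and $h(s)=0$ for $s\le s^*$. Write $h_j=h(s_j)$ for a weak bidder $j$. There are two variants.
\begin{itemize}
\item[(A)] $g(t)=K\sinh t$. The values are $v_j=\eps s_j+\min(h_j,\max_{k\ne j}h_k)$ for $j\ge1$, and $v_0=1+\eps s_0+X$, where $X=\sum_jh_j-\max_jh_j$.
\item[(B)] $g(t)=Kt$. The values are $v_j=\eps s_j+X$ for $j\ge1$, and $v_0=1+\eps s_0+X$, where $X$ is the second highest of the $h_j$.
\end{itemize}
The strong bidder bids $\gamma$. A weak bidder bids $\eps s$ if $s\le s^*$, and $\beta(s)$ otherwise.
\end{example}

In both variants, $h$ is nonnegative and nondecreasing, and bidder $0$ always has the highest value. So $\MON=\OPT=\E[v_0]$. Variant (B) is private-plus-common. Variant (A) is single-crossing. Indeed, $X$ and $v_j-\eps s_j$ grow with $h_j$ at rate $1$ while $h_j<\max_{k\ne j}h_k$. The other weak values grow at rate at most $1$ in that range, and none of these quantities grows beyond it.

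\begin{lemma}[Validity]
In both variants, the strategies form an equilibrium.
\end{lemma}
\begin{proof}
\textbf{Weak bidders.} Let $Y$ be the highest signal among the other weak bidders. The definition of $h$ gives $(r^{n-1}\beta(r))'=(\eps r+h(r))\,(r^{n-1})'$ for $r>s^*$. Hence
\begin{equation}\label{eq:beta}
\beta(r)=\E[\max(\eps Y,\gamma)+h(Y)\mid Y\le r].
\end{equation}
So a weak bidder $j$ with signal $s$ who bids $\beta(r)$ earns
\[
\E\big[\big(v_j-\max(\eps Y,\gamma)-h(Y)\big)\one(Y\le r)\big].
\]
We have $v_j=\eps s+h(Y)$ when $Y\le s$, and $v_j\le\eps s+h(Y)$ always. If $s>s^*$, the integrand is therefore nonnegative for $Y\le s$ and nonpositive for $Y>s$, so $r=s$ is optimal. If $s\le s^*$, the integrand is nonpositive, so losing is optimal. Bids below $\gamma$ lose, the bid $\gamma$ earns half as much as a bid just above it, and bids above the range of $\beta$ are wasteful.

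\medskip\noindent\textbf{The strong bidder.} Let $A=1+\eps s_0-\gamma\le K$. Bidding $\gamma$ earns $\alpha A$. A bid $y<\gamma$ earns $(y/\eps)^n(1+\eps s_0-y)$, which increases to $\alpha A$ as $y\uparrow\gamma$.

Let $f(t)$ be the mean of $X$ given that all weak signals are at most $s$, where $t=t(s)$. The bid $\beta(s)$ earns $\alpha e^t(A+f(t)-g(t))$. So it suffices to show that
\begin{equation}\label{eq:deter}
g(t)-f(t)\ge K(1-e^{-t}).
\end{equation}
By \eqref{eq:beta}, when the highest weak signal corresponds to $t'$, the second highest $h_j$ has mean in $[g(t')-\eps,\,g(t')]$.

In variant (B), this gives $f(t)\le\int_0^tg(t')e^{t'-t}\dd t'=K(t-1+e^{-t})$.

In variant (A), run the growth process of the weak signals from $s^*$, where $X=0$. Jumps occur at rate $1$ in $t$, and each raises $X$ by at most the new second highest $h_j$. So $f(t)\le\int_0^tg(t')\dd t'=K(\cosh t-1)$.

Each of these bounds gives \eqref{eq:deter}.
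\end{proof}

The strong bidder wins with probability $\alpha$, and then $X=0$. When a weak bidder wins at $t$, her expected value is $g(t)+O(\eps)$. Hence
\begin{equation}\label{eq:exFPA}
\FPA=\alpha+\int_0^Lg(t)\,\alpha e^t\dd t+O(\eps).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sc}]
Take variant (A) with $L=2-c_1$, so that $1-\alpha^2=2c_1$. Let $\eps\to0$ and $n\to\infty$. Then $h\to e^t$ uniformly for $t\in(0,L)$, and
\[
\E[X]=n\int_{s^*}^1h(r)(1-r^{n-1})\dd r\ \longrightarrow\ \int_0^Le^t(1-e^{t-L})\dd t=\cosh L-1.
\]
Thus $\OPT\to\cosh L=\frac{1+\alpha^2}{2\alpha}$. By \eqref{eq:exFPA}, $\FPA\to\alpha\big(1+\frac{\alpha^{-2}-1}4-\frac L2\big)$. The ratio tends to
\[
\frac{\alpha^2(2-L)+(1-\alpha^2)/2}{1+\alpha^2}=c_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pc}]
Take variant (B) with $L=\Lambda$ and $n=2$, and let $\eps\to0$. Then $\E[X]\to\int_0^\Lambda t\,\alpha e^t\dd t=\Lambda-1+\alpha$. Since $\alpha=\frac1{\Lambda+2}$, the ratio tends to $\frac{\Lambda-1+2\alpha}{\Lambda+\alpha}=\frac\Lambda{1+\Lambda}$. In particular, three bidders suffice.
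\end{proof}

\subsection{Arbitrary information}

\begin{example}[Worst-case information]\label{ex:info}
Let $\alpha=1-\lambda$, and let $G(y)=\frac\alpha{1-y}$ be a CDF on $[0,\lambda]$. Fix $\eps\in(0,1)$ and an integer $m\ge\frac1{(1-\eps)\alpha}$. There are $m$ \emph{users} and two \emph{dealers}.
\begin{itemize}
\item With probability $1-\eps$, draw $y\sim G$, set $C=\eps$, and give $z=1$ to one uniformly random user.
\item With probability $\eps$, draw $y\sim G$ conditioned on $y>0$, and set $C=\eps+Ry$. The constant $R>0$ is chosen so that, overall, $\E[C\mid y]=\eps+y$.
\end{itemize}
All other private values are $0$. Each user observes only her own $z$, and the dealers observe only $y$.

The dealers bid $\eps+y$ if $y>0$, and independently and uniformly in $[0,\eps]$ if $y=0$. A user bids $\eps$ if $z=1$, and $0$ otherwise.
\end{example}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cor}]
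We first check the equilibrium. A dealer cannot win with a bid below $\eps+y$, which is her expected value.

A user with $z=1$ earns $\alpha$. Bidding $\eps+x$ with $x\ge0$ earns her $(1-x)G(x)\le\alpha$. Bidding $x<\eps$ earns her $\alpha(x/\eps)^2(1+\eps-x)\le\alpha$.

A user with $z=0$ cannot win with a bid below $\eps$, and she earns $0$ by bidding $\eps$. Her payoff from bidding $\eps+x$ with $x>0$, multiplied by $\Pr[z=0]$, is
\[
\E[(y-x)\one(y\le x)]+\frac{1-\eps}m\,x\,G(x)\ \le\ -(1-\eps)\alpha x+\frac xm\ \le\ 0.
\]

In this equilibrium, $\FPA=\E[C]+(1-\eps)\alpha$ and $\OPT=\E[C]+1-\eps$. As $\eps\to0$, we have $\E[C]\to\lambda+\alpha\ln\alpha=\lambda^2+\lambda-1$. So the ratio tends to $\lambda^2/(\lambda^2+\lambda)=c_3$.
\end{proof}

\subsection{The benchmark and independence are both needed}

The last two examples delimit Theorem~\ref{thm:sc}. They are in the spirit of the negative results of \cite{EFTZ21}.

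\begin{example}[Third-party information]\label{ex:third}
There are $k$ groups, each with one leader and $m$ members, and all signals are independent. A member $j$ has value $s_j+\one(s_j>1-\frac1m)$. A leader's value is her own signal plus the number of her members with $s_j>1-\frac1m$. These valuations are single-crossing.

By Harris's inequality, $\MON\le\E[\max_i\E[v_i\mid s_i]]\le2$. But $\liminf_{k\to\infty}\OPT\ge m$, because some group is then likely to have all its members above the threshold.
\end{example}

\begin{example}[Correlated signals]\label{ex:corr}
There are $m\ge2$ informed bidders with binary signals and values $v_j=s_j$. With probability $\frac1m$ all the signals equal $1$, and otherwise all equal $0$. An uninformed bidder has value $\sum_js_j$. These valuations are nondecreasing and single-crossing.

It is an equilibrium for the informed bidders to bid their values and for the uninformed bidder to bid $0$. Then $\FPA=\frac1m$. Always selling to the uninformed bidder is rival-monotone and has welfare $1$.
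\end{example}

\end{document}
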